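\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,algosection]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of Width-Independent Convergence\\ for Positive Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng, Tangwongsan, and Zhang showed that a positive semidefinite program with $n$ constraints, and with dimension polynomial in $n$, can be $(1+\eps)$-approximated in $O(\eps^{-3}\log^3 n)$ iterations of matrix sums and inner products with a matrix exponential. We give a short, self-contained proof. The algorithm is a single loop that rescales each variable by a power of one such inner product. Dual feasibility follows from the Lieb--Thirring trace inequality, and primal feasibility from a telescoping product. The proof needs no binary search, truncation, regret bound, or second-order expansion of a matrix function.
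\end{abstract}

\section{Introduction}
\label{sec:intro}

Positive semidefinite programs are the matrix analogue of packing and covering linear programs. Like them, they can be approximated in a polylogarithmic number of parallel iterations regardless of the magnitudes of the input entries. Algorithms with this property are called \emph{width-independent}. Their analysis has been delicate, because natural monotonicity arguments for scalars fail for matrices.

The input is an accuracy $0<\eps\le1$ and a feasible program
\begin{equation}
\label{eq:psdp}
\text{minimize } C\bullet Y\quad\text{subject to}\quad A_i\bullet Y\ge b_i\ \ (i=1,\dots,n),\qquad Y\succeq0,
\end{equation}
where $C,A_1,\dots,A_n$ are $m\times m$ positive semidefinite (PSD) matrices and $b_i\ge0$. We take $n\ge2$, repeating a constraint if necessary. We prove the main theorem of Peng, Tangwongsan, and Zhang~\cite{PTZ16} in the following slightly sharper form.

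\begin{theorem}[Main Theorem]
\label{thm:main}
A deterministic algorithm finds feasible solutions to \eqref{eq:psdp} and to its dual, with values within a factor $1+\eps$ of each other, in
\[
O\!\left(\eps^{-2}\log^2(m/\eps)\,\log(mn)\right)
\]
iterations. Apart from scalar arithmetic and roots, an iteration forms one weighted sum $\Phi$ of PSD matrices and evaluates $\exp(\Phi)\bullet A$ for one PSD matrix $A$ per constraint. When $m\le n^{O(1)}$, the number of iterations is $O(\eps^{-3}\log^3n)$.
\end{theorem}

The bound in~\cite{PTZ16} is written in terms of $n$ alone. The convention $m\le n^{O(1)}$ is implicit there: the regret bound it invokes is stated with $\ln n$ where the logarithm of the dimension belongs.\footnote{The algorithm of~\cite{PTZ16} does need such a convention. It uses the threshold $K=(1+\ln n)/\eps$. Give it $n$ copies of $\operatorname{diag}(2,0,\dots,0)$, with $m\ge e^{2K}+1$ and $\eps<1/10$. Every coordinate is increased in every round, and the output has $\lambda_{\max}(\sum_i x_iA_i)>2/(1+10\eps)>1$, so it is infeasible.} Theorem~\ref{thm:main} holds for all $m$ and $n$ and makes the dependence explicit. We do not claim a bound free of $m$ when $m$ is superpolynomial in $n$.

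\subsection{Related Work}

Width-independent parallel algorithms for positive LPs begin with Luby and Nisan~\cite{LN93}, and now reach $\widetilde O(1/\eps)$ iterations~\cite{DK26}. Jain and Yao~\cite{JY11} gave the first one for positive SDPs. The proof in~\cite{PTZ16} adapts Young's algorithm~\cite{You01}. It reduces to a decision problem, discards constraints of large trace, and applies the matrix multiplicative weights theorem~\cite{AK07}. Allen-Zhu, Lee, and Orecchia~\cite{ALO16} solve the optimization problem directly. They use randomized gradient truncation, a coupling of gradient and mirror descent, and an extension of the Lieb--Thirring inequality.

The simplest earlier proofs we know adapt the LP solver of Mahoney, Rao, Wang, and Zhang~\cite{MRWZ16}. They are the pure packing case of Jambulapati, Lee, Li, Padmanabhan, and Tian~\cite{JLLPT20},\footnote{The arXiv version of~\cite{JLLPT20} reports an error in the iteration bound of its mixed packing and covering algorithm. We use no result from that paper.} and the Schatten-norm solver of Jambulapati, Li, and Tian~\cite{JLT20}, which is the closest to this paper. That approach has four parts:
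\begin{enumerate}
\item A binary search reduces optimization to a decision problem.
\item Very large constraints are removed, so that the starting point is harmless.
\item A second-order expansion, with noncommutative inequalities for the quadratic term, shows that a truncated gradient step does not increase a potential.
\item The loop has two exits, one justified by the potential and the other by a mirror descent argument.
\end{enumerate}
Our proof omits the first two parts. It replaces the third by one exact inequality (Claim~\ref{claim:rescale}), and the fourth by the inequality of arithmetic and geometric means. Its only approximation is a scalar comparison of $\lambda^q$ with $e^{q(\lambda-1)}$, which is there to fit the exponential primitive of~\cite{PTZ16}. That comparison costs a logarithmic factor relative to the decision bound of~\cite{JLT20}. Section~\ref{sec:power} recovers the factor when matrix powers are allowed.

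The ingredients have precedents. The use of a Schatten norm for packing comes from~\cite{JLT20}. Multiplying each variable by a power of its partial derivative goes back to Arimoto's algorithm for error exponents~\cite{Ari76} and to optimal design~\cite{STT78}. Zhao~\cite{Zha22} and Chu and Li~\cite{CL26} give general convergence theories for such updates. The latter covers classical--quantum error exponents, which also involve the trace of a power of a sum of PSD matrices, so we do not claim the update as new. The telescoping argument in Lemma~\ref{lem:cover} is the one Cohen, Cousins, Lee, and Yang~\cite{CCLY19} use for the John ellipsoid. Claim~\ref{claim:rescale} is a special case of data processing for the sandwiched R\'enyi divergence~\cite{Bei13,FL13}, although we prove it directly. Our contribution is to combine these ideas into a short proof of Theorem~\ref{thm:main}.

\subsection{Overview}

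\noindent\textbf{Intuition.}
After normalization, the dual asks for $x\ge0$ of largest sum such that $\Psi=\sum_ix_iA_i\preceq I$. We maintain the stronger condition $\Tr\Psi^p\le1$ for a large integer $p=q+1$. Think of $g_i=A_i\bullet\Psi^q$ as the price of coordinate $i$. If each $x_i$ is multiplied by an arbitrary factor $r_i\ge0$, the new value of $\Tr\Psi^p$ is at most $\sum_ix_ir_i^pg_i$. The choice $r_i=g_i^{-1/q}$ makes this bound equal to the sum of the new coordinates, and one rescaling then restores the condition.

With this update, the product of the rescaled prices that a coordinate sees over time is determined by its total growth. No coordinate can grow by more than a factor $mn$, so every average price is nearly $1$ or more. This is primal feasibility. The argument tolerates overestimated prices, so we may replace $\Psi^q$ by the larger matrix $\exp(q(\Psi-I))$.

\medskip
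\noindent\textbf{Work and Depth.}
Nearly-linear work on factorized inputs is also retained. Here $\widetilde O$ hides factors polylogarithmic in the input size and $1/\eps$.

\begin{corollary}
\label{cor:work}
Suppose the normalized constraints are given as $A_i=Q_iQ_i^\top$, with $z$ nonzero entries in all the $Q_i$ together. Then a randomized algorithm finds a $(1+\eps)$-approximation with probability at least $0.99$, using $\widetilde O(\eps^{-5}(n+m+z))$ work and $\widetilde O(\eps^{-3})$ depth. The primal matrix is represented implicitly.
\end{corollary}

\section{Background and Notation}
\label{sec:background}

\subsection{Linear Algebraic Notation}

All matrices are real. We write $A\bullet B=\Tr(AB)$ for symmetric $A$ and $B$, and $A\preceq B$ if $B-A$ is PSD. If $A\succeq0$ and $B\preceq B'$, then $A\bullet B\le A\bullet B'$. Functions of a symmetric matrix act on its eigenvalues. Since $\lambda\le e^{\lambda-1}$, every $\Psi\succeq0$ and every integer $q\ge1$ satisfy
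\begin{equation}
\label{eq:tangent}
\Psi^q\preceq\exp\bigl(q(\Psi-I)\bigr).
\end{equation}

We use one classical trace inequality, and only when the exponent is a power of two. That case follows from Cauchy--Schwarz in a few lines, which are given in Appendix~\ref{app:lt}.

\begin{theorem}[Lieb--Thirring~\cite{LT76}]
\label{thm:lt}
If $R,G\succeq0$ and $p$ is a power of two, then $\Tr\bigl((RG)^p\bigr)\le\Tr(R^pG^p)$.
\end{theorem}

\subsection{Normalized Programs}

A standard change of variables, recalled in Appendix~\ref{app:normal}, reduces \eqref{eq:psdp} to the case where $C=I$, every $b_i=1$, and every $A_i\ne0$. Writing $\Psi(x)=\sum_ix_iA_i$, the two programs become
\begin{equation}
\label{eq:normal}
\begin{array}{ll}
\text{primal (covering):}&\min\{\Tr Y:\ Y\succeq0,\ A_i\bullet Y\ge1\text{ for all }i\},\\[2pt]
\text{dual (packing):}&\max\{\norm{x}_1:\ x\ge0,\ \Psi(x)\preceq I\}.
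\end{array}
\end{equation}
Any feasible pair has $\norm{x}_1\le\Psi(x)\bullet Y\le\Tr Y$. So a feasible pair with $\Tr Y\le(1+\eps)\norm{x}_1$ solves both programs to within a factor $1+\eps$.

\section{Solving Positive SDPs}
\label{sec:solve}

\begin{theorem}
\label{thm:solve}
Algorithm~\ref{alg:main} returns a pair $(\bar x,\bar Y)$ that is feasible for \eqref{eq:normal} and has $\Tr\bar Y\le(1+\eps)\norm{\bar x}_1$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Rescaling algorithm for positive SDPs}
\label{alg:main}
Set $\delta=\eps/8$ and $L=\ln(m/\delta)$\;
Let $p$ be the least power of two with $q:=p-1\ge(L^2+L)/\delta$, and set $T=\lceil q\ln(mn)/\delta\rceil$\;
$x_i^{(0)}\gets1/(n\Tr A_i)$ for all $i$\;
\For{$t=1,\dots,T$}{
$g_i\gets A_i\bullet W^{(t)}$ for all $i$, where $W^{(t)}=\exp\bigl(q(\Psi(x^{(t-1)})-I)\bigr)$\;
$y_i\gets x_i^{(t-1)}\,g_i^{-1/q}$ for all $i$\;
$x^{(t)}\gets y/\norm{y}_1^{1/p}$\;
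}
\Return $\bar x=\frac1T\sum_{t=1}^Tx^{(t)}$ and $\bar Y=\frac{e^\delta}T\sum_{t=1}^T\norm{x^{(t)}}_1W^{(t)}$\;
\end{algorithm}

Each $W^{(t)}$ is positive definite and each $A_i$ is nonzero, so all the $g_i$ and $x_i^{(t)}$ are positive. We show in turn that $\bar x$ is feasible, that $\bar Y$ is feasible, and that their values are close.

\subsection*{Bounding the Spectrum}

\begin{lemma}[Spectrum Bound]
\label{lem:spec}
For $t=0,\dots,T$, we have $\Tr\bigl(\Psi(x^{(t)})^p\bigr)\le1$, and hence $\Psi(x^{(t)})\preceq I$.
\end{lemma}

The lemma rests on the following claim, which places no restriction on the size of the step.

\begin{claim}
\label{claim:rescale}
Let $x,r\in\mathbb R^n$ be nonnegative, and let $y_i=r_ix_i$. Then
\[
\Tr\bigl(\Psi(y)^p\bigr)\le\sum_ix_ir_i^p\,\bigl(A_i\bullet\Psi(x)^q\bigr).
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
The PSD matrix $\Psi(x^{(0)})$ has trace $1$, which settles $t=0$. For $t\ge1$, apply the claim to $x=x^{(t-1)}$ and $r_i=g_i^{-1/q}$. By \eqref{eq:tangent}, $A_i\bullet\Psi(x)^q\le g_i$. Also $r_i^pg_i=r_i$. Therefore
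\[
\Tr\bigl(\Psi(y)^p\bigr)\le\sum_ix_ir_i^pg_i=\sum_ix_ir_i=\norm{y}_1.
\]
Dividing $y$ by $\norm{y}_1^{1/p}$ divides the left side by $\norm{y}_1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:rescale}]
Form the block row $V=\bigl[(x_1A_1)^{1/2}\ \cdots\ (x_nA_n)^{1/2}\bigr]$ and the block diagonal matrix $R=\operatorname{diag}(r_1I,\dots,r_nI)$. Then $VR^kV^\top=\sum_ix_ir_i^kA_i$ for all $k\ge0$. In particular, $VV^\top=\Psi(x)$ and $VRV^\top=\Psi(y)$. By cyclicity of the trace and Theorem~\ref{thm:lt} with $G=V^\top V$,
\[
\Tr\bigl(\Psi(y)^p\bigr)=\Tr\bigl((RV^\top V)^p\bigr)\le\Tr\bigl(R^p(V^\top V)^p\bigr)=(VR^pV^\top)\bullet(VV^\top)^q.\qedhere
\]
\end{proof}

\subsection*{Covering the Constraints}

\begin{lemma}
\label{lem:cover}
For every $i$, we have $A_i\bullet\bar Y\ge1$.
\end{lemma}

\begin{proof}
In iteration $t$ we have $\norm{x^{(t)}}_1=\norm{y}_1^{q/p}$, so the update can be written as
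\begin{equation}
\label{eq:ratio}
\Bigl(x_i^{(t-1)}\big/x_i^{(t)}\Bigr)^q=\norm{y}_1^{q/p}g_i=\norm{x^{(t)}}_1\,g_i.
\end{equation}
Lemma~\ref{lem:spec} gives $x_i^{(T)}\Tr A_i\le\Tr\Psi(x^{(T)})\le m$, that is, $x_i^{(T)}\le mn\,x_i^{(0)}$. Now average \eqref{eq:ratio} over $t$ and bound the arithmetic mean below by the geometric mean, which telescopes:
\[
A_i\bullet\bar Y=\frac{e^\delta}T\sum_{t=1}^T\biggl(\frac{x_i^{(t-1)}}{x_i^{(t)}}\biggr)^{q}
\ge e^\delta\biggl(\frac{x_i^{(0)}}{x_i^{(T)}}\biggr)^{q/T}
\ge e^\delta(mn)^{-q/T}\ge1.\qedhere
\]
\end{proof}

\subsection*{Comparing the Values}

\begin{lemma}
\label{lem:trace}
For $t=1,\dots,T$, we have $\Tr W^{(t)}\le1+3\delta$.
\end{lemma}

\begin{proof}
Let $1-u$ be an eigenvalue of $\Psi(x^{(t-1)})$. Then $u\in[0,1]$ by Lemma~\ref{lem:spec}, and the corresponding eigenvalue of $W^{(t)}$ is $e^{-qu}$. If $u>L/q$, this is at most $e^{-L}=\delta/m$. If $u\le L/q$, then $e^u\ge1+u$ and Bernoulli's inequality give
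\[
e^{qu}(1-u)^p\ge(1-u^2)^q(1-u)\ge1-qu^2-u\ge1-\frac{L^2+L}q\ge1-\delta.
\]
In both cases $e^{-qu}\le(1-u)^p/(1-\delta)+\delta/m$. Summing over the eigenvalues and using Lemma~\ref{lem:spec}, we get $\Tr W^{(t)}\le1/(1-\delta)+\delta\le1+3\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
The vector $\bar x$ is an average of vectors that are feasible by Lemma~\ref{lem:spec}. The matrix $\bar Y$ is PSD, and it is feasible by Lemma~\ref{lem:cover}. By Lemma~\ref{lem:trace},
\[
\Tr\bar Y\le e^\delta(1+3\delta)\norm{\bar x}_1\le e^{\eps/2}\norm{\bar x}_1\le(1+\eps)\norm{\bar x}_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize the input and run Algorithm~\ref{alg:main}. Iteration $t$ forms the PSD matrix $\Phi=\sum_iqx_i^{(t-1)}A_i$ and obtains $g_i=e^{-q}(\exp(\Phi)\bullet A_i)$. As in~\cite{PTZ16}, the primal output is a weighted sum of the exponentials used. Since $q=O(L^2/\eps)$, the number of iterations is $T=O(\eps^{-2}\log^2(m/\eps)\log(mn))$. If $m\le n^{O(1)}$, then $\log^2(m/\eps)=O(\log^2n+1/\eps)$, so $T=O(\eps^{-3}\log^3n)$.
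\end{proof}

\section{Matrix Power Evaluation}
\label{sec:power}

Theorem~\ref{thm:main} is now proved. This section shows that the algorithm becomes faster if it may use a matrix power in place of the exponential.

\begin{theorem}
\label{thm:power}
In Algorithm~\ref{alg:main}, take $W^{(t)}=\Psi(x^{(t-1)})^q$, and let $p$ be the least power of two with $q=p-1\ge\ln(2m)/\delta$. Allow any values $g_i$ with
\[
A_i\bullet W^{(t)}\le g_i\le e^{2\delta}A_i\bullet W^{(t)},
\]
and multiply $\bar Y$ by $e^{2\delta}$. Then the conclusion of Theorem~\ref{thm:solve} holds, and $T=O(\eps^{-2}\log(2m)\log(mn))$.
\end{theorem}

\begin{proof}
Write $\Psi=\Psi(x^{(t-1)})$. The range of $A_i$ lies in that of $\Psi$, so $g_i>0$. The proof of Lemma~\ref{lem:spec} needs only $g_i\ge A_i\bullet\Psi^q$. In Lemma~\ref{lem:cover}, identity \eqref{eq:ratio} is unchanged, and the extra factor $e^{2\delta}$ pays for the error in $g_i$. Lemma~\ref{lem:trace} is replaced by H\"older's inequality:
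\[
\Tr\Psi^q\le m^{1/p}(\Tr\Psi^p)^{q/p}\le e^\delta.
\]
Hence $\Tr\bar Y\le e^{4\delta}\norm{\bar x}_1\le(1+\eps)\norm{\bar x}_1$.
\end{proof}

To compute the $g_i$ we use random projection, as in~\cite{AK07,PTZ16}. Let $\Pi$ have $k=\Theta(\delta^{-2}\log(1/\eta))$ rows of independent $N(0,1/k)$ entries, with a large enough constant. The Johnson--Lindenstrauss lemma~\cite{DG03} says that for any fixed $v$, the quantity $\norm{\Pi v}_2^2$ is within a factor $e^{\delta}$ of $\norm{v}_2^2$ with probability at least $1-\eta$.

\begin{proof}[Proof of Corollary~\ref{cor:work}]
Delete any zero columns of the $Q_i$. For the current iterate $x$, let $V=[\sqrt{x_1}Q_1\ \cdots\ \sqrt{x_n}Q_n]$. Since $q$ is odd, we can define $S=V^\top(VV^\top)^{(q-1)/2}$. Then $S^\top S=\Psi(x)^q$, so $A_i\bullet\Psi(x)^q=\norm{SQ_i}_F^2$.

In each iteration, draw a fresh $\Pi$ with $\eta=1/(100zT)$ and set $g_i=e^\delta\norm{\Pi SQ_i}_F^2$. Take a union bound over the at most $z$ columns of the matrices $SQ_i$ and over the $T$ iterations. With probability at least $0.99$, all the $g_i$ are as Theorem~\ref{thm:power} requires.

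Computing $\Pi S$ takes $q$ multiplications by $V$ or $V^\top$, each with $O(k(m+z))$ work and logarithmic depth. The $g_i$ then take $O(kz)$ further work. The bounds follow from $q=\widetilde O(1/\eps)$ and $k,T=\widetilde O(\eps^{-2})$. The iterates $x^{(t)}$ specify $\bar Y$.
\end{proof}

\section{Conclusion}

Width-independence for positive SDPs follows from two facts about one update. A trace inequality keeps the iterates feasible for steps of any size, and feasible iterates cannot grow by more than a factor $mn$. The update needs no estimate of the optimum, and the same run yields both the packing and the covering solution. It would be interesting to know whether this iteration can be accelerated to the $\widetilde O(1/\eps)$ rate now known for positive LPs~\cite{DK26}.

\appendix

\section{Normalized Positive SDPs}
\label{app:normal}

This one-time preprocessing follows~\cite{JY11,PTZ16}. Let $P$ be the orthogonal projection onto $\ker C$. Drop the constraints with $b_i=0$. Also drop those with $A_i\bullet P>0$, since adding a large multiple of $P$ to $Y$ satisfies them at no cost and harms no other constraint. If no constraint remains, the optimum is $0$.

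The remaining $A_i$ vanish on $\ker C$, and they are nonzero because the program is feasible. Restrict all matrices to the range of $C$, where $C$ is invertible, and set $A_i'=C^{-1/2}A_iC^{-1/2}/b_i$. Let $(x',Y')$ be feasible for \eqref{eq:normal} with the matrices $A_i'$. Then $Y=C^{-1/2}Y'C^{-1/2}$, plus a large multiple of $P$, is feasible for \eqref{eq:psdp} and has value $\Tr Y'$. Put $x_i=x_i'/b_i$ for the remaining constraints and $x_i=0$ for the others. Then $\sum_ix_iA_i\preceq C$, so $x$ is feasible for the dual of \eqref{eq:psdp}, and its value is $\sum_ib_ix_i=\norm{x'}_1$.

\section{The Trace Inequality}
\label{app:lt}

For completeness, here is the classical argument for Theorem~\ref{thm:lt}, familiar from proofs of the Golden--Thompson inequality. For a square matrix $X$ and $p\in\{2,4,8,\dots\}$, define $\norm{X}_p^p=\Tr\bigl((X^\top X)^{p/2}\bigr)$. We first show by induction that
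\begin{equation}
\label{eq:holder}
|\Tr(X_1\cdots X_p)|\le\norm{X_1}_p\cdots\norm{X_p}_p.
\end{equation}
For $p=2$ this is Cauchy--Schwarz. If it holds for $p$, then
\[
\norm{XY}_p^p=\Tr\bigl((X^\top X\cdot YY^\top)^{p/2}\bigr)
\le\bigl(\norm{X^\top X}_p\norm{YY^\top}_p\bigr)^{p/2}
=\bigl(\norm{X}_{2p}\norm{Y}_{2p}\bigr)^p.
\]
Grouping $2p$ factors into $p$ pairs now gives \eqref{eq:holder} for $2p$.

For symmetric $R$ and $G$, taking every $X_j=RG$ in \eqref{eq:holder} gives
\[
\Tr\bigl((RG)^p\bigr)\le\norm{RG}_p^p=\Tr\bigl((R^2G^2)^{p/2}\bigr).
\]
Repeating this step until the outer exponent is $1$ proves Theorem~\ref{thm:lt}.\qed

\end{document}
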